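\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\we{{\mathbf w}}
\def\wl{{\mathbf w}_L}
\def\ww{{\mathbf w}_0}
\def\wi{{\mathbf w}_\infty}
\def\ee{{\mathbf e}}
\def\ba{{\mathbf a}}
\def\FF{{\mathbf F}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Leray's plane stationary solutions beyond small Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leray's solution of the plane flow around an obstacle problem is known to attain the prescribed velocity $\lambda\ee_1$ at infinity when the Reynolds number $\lambda$ is small. We prove that, for every $\lambda$, it does so if and only if the stagnation points of the approximating flows stay bounded. Otherwise Dirichlet energy at least $\pi\lambda^2$ escapes to infinity. For a symmetric obstacle we prove that Leray's method solves the problem at all Reynolds numbers, unless the homogeneous problem ($\lambda=0$) has a solution with nonzero drag. The latter result comes from a quantitative study of how a wake passes a large Prandtl--Batchelor eddy.
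\end{abstract}

\section*{Introduction}
Let $\Omega\subset\R^2$ be the exterior of a bounded obstacle with $C^{2+\alpha}$ boundary. A steady viscous flow past this obstacle is governed by
\begin{equation}\label{NSE}
\left\{\begin{aligned}
&\Delta\we-(\we\cdot\nabla)\we-\nabla p=0,\qquad \nabla\cdot\we=0\quad\text{in }\Omega,\\
&\we|_{\partial\Omega}=0,\\
&\we(z)\to\wi=\lambda\ee_1\quad\text{as }|z|\to\infty,
\end{aligned}\right.
\end{equation}
where $\lambda>0$ is the Reynolds number. Solutions with finite Dirichlet integral are called $D$-solutions. Finn and Smith \cite{FS} solved \eqref{NSE} for small $\lambda$. For large $\lambda$ existence is an open problem.

Leray's invading domains method \cite{Leray} replaces \eqref{NSE} by
\begin{equation}\label{NSEk}
\left\{\begin{aligned}
&\Delta\we_k-(\we_k\cdot\nabla)\we_k-\nabla p_k=0,\qquad \nabla\cdot\we_k=0\quad\text{in }\Omega\cap B_{R_k},\\
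&\we_k|_{\partial\Omega}=0,\qquad \we_k=\wi\ \text{ for }|z|=R_k,
\end{aligned}\right.
\end{equation}
with $R_k\to\infty$. The integrals $D_k=\int|\nabla\we_k|^2$ are bounded, so a subsequence converges locally to a $D$-solution $\wl$ of \eqref{NSE}$_{1,2}$. By the work of Gilbarg and Weinberger \cite{GW}, Amick \cite{Amick}, and Korobkov, Pileckas and Russo \cite{KPR,KPR2}, this Leray solution is nontrivial and has a uniform limit $\ww$ at infinity. The question is:

\smallskip
\emph{Is $\ww$ equal to $\wi$?}
\smallskip

Korobkov and Ren \cite{KR22} proved that it is when $\lambda$ is small enough. They introduced the tail Dirichlet integral
\[
D_*=\lim_{r\to\infty}\limsup_{k\to\infty}\int_{|z|>r}|\nabla\we_k|^2 .
\]
The estimate $|\ww-\wi|\le CD_*/\lambda$ of Guillod, Korobkov and Ren \cite{GKR} gives the same answer when the force $\FF_L$ exerted by $\wl$ on the obstacle is smaller than an unspecified small multiple of $\lambda$. The underlying velocity estimates were refined in \cite{KR24,KZ}. To our knowledge, no result goes beyond this perturbative regime. Our first theorem needs neither smallness nor symmetry.

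\begin{theorem}\label{T1}
Let $\lambda>0$ be arbitrary, and let solutions $\we_k$ of \eqref{NSEk} converge locally to $\wl$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\ww=\wi$;
\item[\rm(ii)] $D_*=0$;
\item[\rm(iii)] $D_*<\pi\lambda^2$;
\item[\rm(iv)] for some $\rho$ and all large $k$, the field $\we_k$ has no zeros in $\rho<|z|\le R_k$.
\end{enumerate}
In particular, $\wl$ solves \eqref{NSE} whenever the drag satisfies $\FF_L\cdot\ee_1<\pi\lambda$.
\end{theorem}

For small $\lambda$ one has $D_k\le C\lambda^2/|\ln\lambda|$, so (iii) holds. Together with the uniqueness theorem of \cite{KR21}, this recovers the main theorem of \cite{KR22}.

By Theorem~\ref{T1}, the method can fail only if stagnation points run off to infinity. We analyse this mechanism when $\Omega$ is symmetric about the $x$-axis. A field $\we=(u,v)$ is called symmetric if $u$ is even and $v$ is odd in $y$.

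\begin{theorem}\label{T2}
Let $\Omega$ be symmetric. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] For every $\lambda>0$ and every sequence $R_k\to\infty$, problem \eqref{NSEk} has symmetric solutions $\we_k$ all of whose local limits satisfy $\ww=\wi$. In particular, \eqref{NSE} is solvable for every $\lambda>0$.
\item[\rm(b)] Problem \eqref{NSE} with $\lambda=0$ has a symmetric $D$-solution with nonzero drag.
\end{enumerate}
\end{theorem}

Whether the homogeneous problem has only the zero $D$-solution is a well-known Liouville question, going back to \cite{Amick}. Assuming that it does, Galdi \cite{G} proved that \eqref{NSE} has symmetric solutions for an unbounded set of $\lambda$. Theorem~\ref{T2} gives all $\lambda$. Its core is the following unconditional statement.

\begin{theorem}\label{T3}
Let $\we_k$ be symmetric solutions of \eqref{NSE} with Reynolds numbers $\lambda_k\to\lambda>0$ and bounded Dirichlet integrals. If $\we_k\to\wl$ locally, then the limit of $\wl$ at infinity is either $\lambda\ee_1$ or $0$.
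\end{theorem}

These results do not settle Leray's problem. We cannot exclude alternative (b), and (a) concerns suitably chosen solutions of \eqref{NSEk} rather than all of them.

The main ideas are as follows. The blow-down of \cite{KR22} is performed at every scale between $1$ and $R_k$. The mean velocity cannot drift over a range of scales in which the flow is nearly uniform, however long that range is. So it changes only at finitely many scales, where the blow-down is a nonconstant Euler flow. A rigidity theorem for such flows gives Theorem~\ref{T1}.

In Theorem~\ref{T3}, if $\ww\ne0$, each nonconstant blow-down turns out to be a touching pair of eddies with constant vorticity. Such pairs were introduced by Sadovskii \cite{Sad} and appear in Chernyshenko's formal theory of the limit $\lambda\to\infty$ \cite{Ch}. They do exist \cite{CJS,HT}, so no inviscid argument can remove them. We compare two effects of the pair. It raises the speed of the stream by some factor $1+\beta$, and we show that it raises the strength of the wake by a factor at least $1+\frac{2\sqrt3}{\pi}\beta$. The energy equalities require the total factors to agree, which is impossible because $2\sqrt3>\pi$.

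Section~\ref{S1} collects notation and known facts. Section~\ref{S2} contains the two results on Euler flows. The blow-down analysis is in Section~\ref{S3}, and Theorem~\ref{T1} is proved in Section~\ref{S4}. Section~\ref{S5} studies the vorticity of symmetric flows, and Section~\ref{S6} proves Theorems~\ref{T2} and~\ref{T3}.

\section{Notations and preliminaries}\label{S1}

\subsection{Notations}
By scaling we assume that the closed obstacle lies in $B_1$. We write $z=(x,y)$, $S_r=\partial B_r$, $\Omega_{a,b}=\{a<|z|<b\}$ and $(a,b)^\perp=(-b,a)$. The mean of $f$ over $S_r$ is $\bar f(r)$, and $f^\pm=\max(\pm f,0)$. Constants $C,c>0$ do not depend on $k$. The notation $a_k\ll b_k$ means $a_k/b_k\to0$. We pass to subsequences freely and often drop the index $k$.

For a solution $\we=(u,v)$, extended by zero into the obstacle, put
\[
\nabla\psi=\we^\perp,\quad\psi(0)=0,\qquad\omega=\Delta\psi=u_y-v_x,\qquad\Phi=p+\tfrac12|\we|^2 .
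\]
Then
\begin{equation}\label{id}
\nabla\Phi=\omega\nabla\psi-\nabla^\perp\omega,\qquad\Delta\omega=\we\cdot\nabla\omega,\qquad\Delta\Phi-\we\cdot\nabla\Phi=\omega^2 .
\end{equation}
Where a solenoidal field does not vanish we write $\we=q(\cos\theta,\sin\theta)$. There
\begin{equation}\label{angle}
(\we\cdot\nabla)\we=(u\nabla v-v\nabla u)^\perp=q^2\nabla^\perp\theta .
\end{equation}

We treat two kinds of sequences together. In both, $\we_k$ has Reynolds number $\lambda_k\to\lambda>0$, $D_k\le C$, and $\we_k\to\wl$ locally. Either $\we_k$ solves \eqref{NSEk} and is extended by $\lambda_k\ee_1$ outside $B_{R_k}$, or it solves \eqref{NSE} and we set $R_k=\infty$.

\subsection{Known facts on $\we_k$ and on $D$-solutions}

\begin{lemma}\label{known}
\begin{enumerate}
\item[\rm1.] For a $D$-solution of \eqref{NSE}$_{1,2}$, the functions $\we$ and $p$ have uniform limits at infinity, and $\omega\to0$ \cite{GW,Amick,KPR}.
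\item[\rm2.] If the limit $\ba$ of $\we$ is nonzero, then $\int|\nabla\we|^2=\FF\cdot\ba$, where $\FF$ is the force on the obstacle. For \eqref{NSEk} one has $D_k=\FF_k\cdot\wi$. Moreover $\FF_k\to\FF_L$. See \cite{Sm,Saz} and \cite[Section 3]{KR22}.
\item[\rm3.] The Dirichlet integrals of solutions of \eqref{NSEk} are bounded uniformly for large $R_k$ and bounded $\lambda$ \cite{Leray}. For small $\lambda$ and large $R_k$ they do not exceed $C\lambda^2/|\ln\lambda|$ \cite[Section 3]{KR22}.
\end{enumerate}
\end{lemma}

Put $D_L=\int|\nabla\wl|^2=\int\omega_L^2$. It follows that
\begin{equation}\label{energy}
D_L+D_*=\lim D_k=\FF_L\cdot\wi,\qquad D_L=\FF_L\cdot\ww\quad\text{if }\ww\ne0 .
\end{equation}

\begin{lemma}[{\cite[Corollaries 5 and 6]{KR24}}]\label{KR}
Let $\we$ solve the Navier--Stokes equations in a disc $B_r$, respectively in an annulus $\Omega_{a,b}$, with any centre. Then, with a universal $C$,
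\[
\osc_{B_{r/2}}\we\le C\|\nabla\we\|_{L^2(B_r)},\qquad
\osc_{\Omega_{2a,b/2}}\we\le C\|\nabla\we\|_{L^2(\Omega_{a,b})}+\frac Ca .
\]
\end{lemma}

In \cite{KR24} the second bound has the factor $\ln^{1/2}(2+\frac1{am})$, with $m=\max|\bar\we|$, and no additive term. This gives our form when $am\ge1$. When $am<1$, our form follows from the first bound.

Let $z$ be at distance $h\le R_k/4$ from $S_{R_k}$. Then $\we_k-\lambda_k\ee_1$ vanishes on a fixed proportion of $B_{2h}(z)$, so Poincar\'e's inequality applies in that disc. With Lemma~\ref{KR} this gives
\begin{equation}\label{sup}
\sup_{|z|\ge2\rho}|\we_k-\lambda_k\ee_1|\le C\|\nabla\we_k\|_{L^2(|z|>\rho)}+C/\rho,\qquad1\le\rho\le R_k/8 .
\end{equation}
Hence $|\we_k|\le C$ and $|\psi_k|\le C|z|$. Local regularity, and Caccioppoli's inequality for $\omega_k$ on dyadic annuli, then give
\begin{equation}\label{basic}
\sup_{\Omega_{2,R_k/2}}|\omega_k|+\int_{\Omega_{2,R_k/2}}\bigl(|z|\,|\nabla\omega_k|^2+|\nabla p_k|^2\bigr)\le C .
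\end{equation}

\section{On solutions to Euler equations}\label{S2}

\subsection{A rigidity theorem}
In this subsection $\we$ is a continuous solenoidal field in $\R^2$, with $\nabla\we\in L^2$ and $\we\to\ee_1$ at infinity. We assume that $(\we\cdot\nabla)\we+\nabla p=0$ in $\cD$. Here either $\cD=\R^2$, or $\cD=B_1$ and $\we\equiv\ee_1$ outside $B_1$.

\begin{theorem}\label{rigid}
Each of the following conditions implies $\we\equiv\ee_1$:
\begin{enumerate}
\item[\rm(a)] the angle $\theta$ has a continuous branch on the unbounded component $\mathcal G$ of $\{\we\ne0\}$;
\item[\rm(b)] $\int|\nabla\we|^2<\pi$.
\end{enumerate}
\end{theorem}

The use of \eqref{angle} in (a) follows \cite{HN,GXX}; see also \cite{GLXX}. For (b) we need an explicit constant in the pressure estimate of \cite{KR22}. We obtain it by the isoperimetric proof of Wente's inequality \cite{Top}.

\begin{lemma}\label{press}
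The pressure is continuous in $\overline\cD$, has a limit at infinity if $\cD=\R^2$, and satisfies $\osc p\le\frac1{2\pi}\int|\nabla\we|^2$.
\end{lemma}

\begin{proof}
We have $\Delta p=2\det\nabla\we$. If $\cD=B_1$, then $p$ satisfies the homogeneous Neumann condition in the weak sense \cite[Section 2]{KR22}. For $g\in C_c^\infty(\cD;\R^2)$ and $a,b\in\cD$, solve $\Delta P=2\det\nabla g$ and $\Delta N=\delta_a-\delta_b$, with the Neumann condition or with decay at infinity. Since $\int\det\nabla g=0$,
\[
P(a)-P(b)=2\int N\det\nabla g=2\int_\R\Bigl(\int_{N>t}\det\nabla g\Bigr)dt .
\]
For a.e.\ $t$ we have $\int_{N=t}|\nabla N|\,ds=1$, and $g$ maps $\{N=t\}$ to closed curves. By the isoperimetric inequality,
\[
4\pi\Bigl|\int_{N>t}\det\nabla g\Bigr|\le\Bigl(\int_{N=t}|\nabla g|\,ds\Bigr)^2\le\int_{N=t}\frac{|\nabla g|^2}{|\nabla N|}\,ds .
\]
The coarea formula gives $\osc P\le\frac1{2\pi}\int|\nabla g|^2$.

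Now let $\nabla g\to\nabla\we$ in $L^2$. As $P$ is quadratic in $g$, polarization shows that it converges uniformly, modulo constants. The limit differs from $p$ by a constant. In the disc this is uniqueness for the Neumann problem. In the plane it is Liouville's theorem, since $\nabla p\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(a) Normalize $\theta\to0$ at infinity. Let $\beta$ be smooth and bounded, with $\beta=0$ on $[-\delta,\delta]$ and $\beta'>0$ elsewhere. Let $\chi\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\beta(\theta)\chi(q/\e)$ has compact support in $\mathcal G\cap\cD$, where $\nabla\cdot(q^2\nabla\theta)=0$ by \eqref{angle}. Using it as a test function, we get
\[
\int_{\mathcal G}\beta'(\theta)\chi(q/\e)\,q^2|\nabla\theta|^2\le C\int_{\e<q<2\e}|\nabla\we|^2\to0\qquad(\e\to0).
\]
Since $\delta$ is arbitrary, $\theta\equiv0$. So $v=0$ and $u_x=0$ in $\mathcal G$. Following each horizontal line from infinity, we find $\we\equiv\ee_1$.

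(b) By Lemma~\ref{press}, $c^2:=1-2\osc p>0$. The stream function is $C^1$ and $\nabla\Phi=\omega\nabla\psi$. So $\Phi$ is constant on every level arc of $\psi$ that contains no zero of $\we$.

Fix $K$ so that $|\we-\ee_1|<1/10$ outside $(-K,K)^2$. Let $O$ be the set of points from which such an arc, followed in the direction of $\we$, reaches $\{x>K\}$. The arc then goes on to infinity. The set $O$ is open and nonempty, and Bernoulli's law gives $|\we|\ge c$ on $\overline O$.

Suppose that $z\in\partial O$. The forward arc from $z$ stays in $\partial O$, so it is bounded and stays away from the zeros of $\we$. It is therefore a closed regular level curve. All nearby level curves are then closed as well, which contradicts $z\in\partial O$. Thus $O=\R^2$, the field has no zeros, and (a) applies.
\end{proof}

\subsection{Vortex pairs with piecewise constant vorticity}

\begin{theorem}\label{pair}
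Let $\psi\in C^1(\R^2)$ be odd in $y$, with $\nabla\psi\to(0,1)$ at infinity. Suppose that $A=\{y>0,\ \psi<0\}$ is bounded and nonempty. Suppose that, in $\{y>0\}$, the function $\omega=\Delta\psi$ is bounded, vanishes a.e.\ outside $A$, and is a positive constant on each component of $A$. Then, after a horizontal translation:
\begin{enumerate}
\item[\rm(a)] $\psi$ is even in $x$. The set $A$ lies in a disc $B_a$ and is bounded by the segment $[-a,a]$ and an arc $\Gamma_0$, on which $\nabla\psi\ne0$ except at the ends. Also $\psi_y(x,0)<0$ for $|x|<a$, and $\psi_y(x,y)>0$ for $|x|>a$.
\item[\rm(b)] For $x>a$ put
\[
U=\psi_y(x,0),\quad\tau_0=\int_a^x\psi_y(t,0)\,dt,\quad\tau_1=\int_{\Gamma_0}|\nabla\psi|\,ds,\quad s=\sqrt{\tau_1/\tau_0}.
\]
Then $U<1$ and
\begin{equation}\label{key}
s-\arctan s\ge2\sqrt3\,\Bigl(\frac1U-1\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Shape properties of energy-maximizing pairs are studied in \cite{CJS,Geo}. No variational characterization is available in our setting. Step~1 below is an infinitesimal form of the continuous Steiner symmetrization used in \cite{GPSY}. The lift to $\R^4$ in Step~3 is the device of \cite{AF,Bur}.

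\begin{proof}
For $y>0$ put $V=1-\psi/y$. This function is continuous up to the axis. With $\bar z'=(x',-y')$, we have
\[
yV(z)=\int_AG(z,z')\omega(z')\,dz',\qquad G=\frac1{2\pi}\ln\frac{|z-\bar z'|}{|z-z'|}\ge\frac{yy'}{\pi|z-\bar z'|^2}.
\]

{\sc Step 1.} {\sl After a translation, $V$ is even in $x$ and strictly decreasing in $|x|$, with $V_x<0$ for $x,y>0$.}

For $z\in A$ let $c(z)$ be the abscissa of the midpoint of the maximal horizontal interval in $A$ through $z$. On this interval $c\,\omega$ is constant, and $\psi$ vanishes at its ends. Hence $\int_Ac\,\omega\,\psi_x=0$. Since $\partial_xG$ is antisymmetric, this reads
\[
\int_A\int_A\bigl(c(z)-c(z')\bigr)\,\partial_xG(z,z')\,\omega(z)\omega(z')\,dz\,dz'=0 .
\]
For $y\ne y'$ the kernel $G$ is an even, strictly decreasing function of $|x-x'|$. Convolving such a function with the indicator of a centred interval gives an even function with negative derivative on $(0,\infty)$. So every pair of intervals with different midpoints contributes a negative amount. Therefore $c$ is constant a.e., say $c=0$. The same convolution property now gives the claim, also on the axis.

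\smallskip
{\sc Step 2.} {\sl The set $\{y\ge0:V(0,y)>1\}$ is an interval $[0,b)$.}

Otherwise there is $y_1\ge0$ with $V(0,y_1)\le1$ and $A'=A\cap\{y>y_1\}\ne\emptyset$. By Step~1, $V\le1$ on the line $y=y_1$. So $A'$ is a union of components of $A$, and $\int_{A'}\omega\psi_y=0$. The function
\[
P(z)=\int_A\frac{y'\omega(z')}{\pi|z-\bar z'|^2}\,dz'\le V(z)
\]
is strictly decreasing in $y$, so $P<1$ in $A'$. Next,
\[
\partial_yG=\frac{y'}{\pi|z-\bar z'|^2}-\frac{y-y'}{2\pi}\Bigl(\frac1{|z-z'|^2}-\frac1{|z-\bar z'|^2}\Bigr).
\]
The subtracted term is antisymmetric, and it is positive for $y>y'$. Hence $0=\int_{A'}\omega\psi_y\ge\int_{A'}\omega(1-P)>0$, which is absurd.

Thus $A$ is connected and $\omega=\omega_0\mathbf 1_A$. Moreover $V(x,0)>1$ exactly on an interval $(-a,a)$.

\smallskip
{\sc Step 3.} {\sl $V_y<0$ for $y>0$.}

Regard $V$ as a function of $X=(x,Y)\in\R\times\R^3$, with $y=|Y|$. It is continuous, is $C^1$ off the axis, tends to zero at infinity, and satisfies
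\[
-\Delta V=\omega_0|Y|^{-1}\mathbf 1_\cA,\qquad\cA=\{V>1\}.
\]
Let $X^t$ be the reflection of $X$ in the plane $Y_1=t>0$. Suppose that the reflection of $\cA\cap\{Y_1>t\}$ lies in $\cA$, as it does for large $t$. Then $V(X^t)-V(X)$ is superharmonic and not harmonic in $\{Y_1>t\}$. So it is positive there, and $\partial_{Y_1}V<0$ on the plane by Hopf's lemma.

These two strict inequalities and the compactness of $\overline\cA$ show that the inclusion persists for slightly smaller $t$. The inequality $V(X^t)\ge V(X)$ passes to limits in $t$, and it implies the inclusion. So the inclusion holds for all $t>0$, which proves the claim.

\smallskip
{\sc Step 4.} {\sl $V(z)\le V(|z|,0)$.}

In $\mathcal Q=\{x>0,\ Y_1>0\}$ consider
\[
H_t=x\,\partial_{Y_1}V+(t-Y_1)V_x,\qquad t\ge0 .
\]
By Steps 1 and 3, $H_t<0$ where $Y_1\le t$. Let $t\ge0$ be the least number with $H_t\le0$ on $\partial\cA\cap\mathcal Q$. The rotation field $x\partial_{Y_1}+(t-Y_1)\partial_x$ commutes with $\Delta$. In $\mathcal Q$ it strictly decreases $|Y|^{-1}$ and does not increase $\mathbf 1_\cA$. So $H_t$ is subharmonic and not harmonic in $\mathcal Q$.

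On $\partial\mathcal Q$, off the axis, we have $H_t\le0$. Also $H_t\to0$ at infinity, and $H_t=o(1/|Y|)$ near the axis because $\psi\in C^1$. The maximum principle applied to $H_t-\e/|Y|$ gives $H_t\le0$, and hence $H_t<0$ in $\mathcal Q$.

Suppose that $t>0$. On $\partial\cA\cap\mathcal Q\cap\{Y_1\ge t/2\}$, Hopf's lemma gives $H_t\le-cx$. Off the axis $\partial A$ is a $C^{1,\alpha}$ curve by Step~3, so the patch potential $\psi$ is locally $C^{1,1}$ there. Thus $|V_x|\le Cx$ on the same set. Then $t$ could be decreased, a contradiction. So $t=0$, which means $xV_y-yV_x\le0$ in the first quadrant. This proves the claim.

Part (a) follows from Steps 1--4 and the formula $\psi_y=1-V-yV_y$.

\smallskip
{\sc Step 5.} {\sl The function $V_0(x)=V(x,0)$ satisfies $-V_0'\ge6V_0^{3/2}/\tau_1$ for $x>a$.}

Outside $B_a$ the function $V$ is harmonic in $\R^4$. By Step~4 and comparison with $|X|^{-2}$, the function $x^2V_0(x)$ is nonincreasing for $x\ge a$. Put $f(x)=\int_x^\infty V_0$. Then $f\le xV_0$, so $xf$ is nonincreasing too. Hence
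\begin{equation}\label{mono}
x\sqrt{V_0}\le a,\qquad f^2/V_0\le xf\le af(a).
\end{equation}
The function $f$ extends holomorphically outside the two eddies, with $\operatorname{Im}f=-yV$. Since $z+f$ is the complex potential of the flow, $\tau_1=2(a+f(a))$. In the first quadrant outside $B_a$ we have $\partial_y\operatorname{Re}f=yV_x\le0$, and so $\operatorname{Re}f\ge0$.

Fix $x>a$ and put $W(z)=z+f(z)/V_0(x)$. In the part of the first quadrant where $|z|\ge x$, both $\operatorname{Re}W$ and $\operatorname{Im}W$ are nonnegative. The imaginary part of $W^2-z^2-x^4z^{-2}$ is therefore nonnegative on the arc $|z|=x$. It vanishes on both axes and at infinity, so it is nonnegative in the whole region.

It follows that $W^2-z^2-x^4z^{-2}$ is nondecreasing on $[x,\infty)$. Its derivative vanishes at $x$, because $W'(x)=0$. So its second derivative at $x$ is nonnegative, that is,
\[
4\le W(x)W''(x)=\Bigl(x\sqrt{V_0}+\frac f{\sqrt{V_0}}\Bigr)\frac{-V_0'}{V_0^{3/2}} .
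\]
By \eqref{mono} the bracket is at most $a+\sqrt{af(a)}\le\frac43(a+f(a))=\frac23\tau_1$.

\smallskip
{\sc Step 6.} Put $\sigma=\sqrt{V_0(x)}\in(0,1)$, so that $\frac1U-1=\frac{\sigma^2}{1-\sigma^2}$. By Step~5,
\[
\tau_0=\int_a^x(1-V_0)\le\frac{\tau_1}6\int_{\sigma^2}^1\frac{1-t}{t^{3/2}}\,dt=\frac{\tau_1(1-\sigma)^2}{3\sigma}.
\]
Thus $s\ge s_0(\sigma):=\sqrt{3\sigma}/(1-\sigma)$. With $m=\sqrt\sigma/(1+\sigma)\le\frac12$, direct differentiation gives
\[
\frac d{d\sigma}(s_0-\arctan s_0)=\frac{3\sqrt3}{4m(1-m^2)}\,\frac d{d\sigma}\frac{\sigma^2}{1-\sigma^2}.
\]
Since $m(1-m^2)\le\frac38$, integration from $\sigma=0$ yields \eqref{key}.
\end{proof}

\section{Blow-down analysis at all scales}\label{S3}

Let $1\ll r_k\ll R_k$, or let $r_k=R_k<\infty$. A \emph{blow-down at scale $r_k$} is a weak $W^{1,2}_{loc}(\R^2)$ limit $\we_E$ of $\we_k(r_k\,\cdot)$.

\begin{lemma}\label{blow}
A blow-down is continuous, has a limit $\we_E(\infty)$, and satisfies $\int|\nabla\we_E|^2\le D_*$. If $r_k\ll R_k$, it solves the Euler equations in $\R^2$. If $r_k=R_k$, it solves them in $B_1$ and equals $\wi$ outside.
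\end{lemma}

\begin{proof}
The energy bound is lower semicontinuity. Away from the origin we pass to the limit in the weak form of the equations. So the $L^2$ field $(\we_E\cdot\nabla)\we_E$ is curl free there. It is curl free across the origin too, since a point has zero capacity.

Let $\nu$ be the weak limit of the rescaled energy densities. By Lemma~\ref{KR}, the oscillation of $\we_E$ near an interior point $z_0$ is at most $C\nu(\{0<|z-z_0|\le t\})^{1/2}$. This tends to zero with $t$. The same argument applies at infinity. If $r_k=R_k$ and $|z|=1-h$, then as in \eqref{sup},
\[
|\we_E(z)-\wi|^2\le C\nu(\{1-3h\le|\zeta|<1\})\to0\qquad(h\to0).\qedhere
\]
\end{proof}

The next lemma prevents a slow drift of the mean velocity. Put
\[
\delta_k(r)=r^{-1}\|\we_k-\bar\we_k(r)\|_{L^2(\Omega_{r/4,4r})}.
\]

\begin{lemma}\label{drift}
Let $a\ge8$ and $16a\le b\le R_k/4$. Suppose that $|\we_k-\ba|\le|\ba|/10$ in $\Omega_{a,b}$, for a constant vector with $|\ba|\ge m>0$. Then
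\[
|\bar\we_k(a)-\bar\we_k(b)|\le C_m\,\eta^{1/4},\qquad\eta=\delta_k(a)+\delta_k(b)+1/a .
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small and, after a rotation, that $\ba=|\ba|\ee_1$. By \eqref{angle},
\begin{equation}\label{nsangle}
q^2\nabla^\perp\theta+\nabla p=-\nabla^\perp\omega .
\end{equation}
For most $r\in(a,4a)$ we have $\int_{S_r}|\nabla p|\,ds\le C$, and
\[
\max_{S_r}|\we-\bar\we(a)|^2\le C\int_{S_r}\bigl(r^{-1}|\we-\bar\we(a)|^2+|\we-\bar\we(a)|\,|\nabla\we|\bigr)ds\le C\eta .
\]
The same holds for $r\in(b/4,b)$, with $\bar\we(b)$. Call these circles good.

Multiply \eqref{nsangle} by $\nabla^\perp\theta$ and integrate between good circles with radii in $(a,2a)$ and $(b/2,b)$. The pressure term reduces to two integrals $\oint\theta\,dp=O(\eta^{1/2})$. The vorticity term is $O(a^{-1/2})$ by \eqref{basic}. Hence
\[
\|\nabla\theta\|_{L^2(\Omega_{2a,b/2})}+\|\nabla p\|_{L^2(\Omega_{2a,b/2})}\le C\eta^{1/4}.
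\]
So there are good circles $S'$ and $S''$, with radii in $(2a,4a)$ and $(b/4,b/2)$, on which $\osc p\le C\eta^{1/4}$.

By \eqref{nsangle}, the circular means of $q^2\theta_r$ and $q^{-2}p_r$ are $O(\overline{|\nabla\omega|})$. Replace $q$ by $|\bar\we(r)|$ in these means and use Poincar\'e's inequality on circles. This gives
\[
\int_{2a}^{b/2}\bigl(|\bar\theta'|+|\bar p'|\bigr)dr\le C\int_{\Omega_{2a,b/2}}\frac{|\we-\bar\we|(|\nabla\theta|+|\nabla p|)+|\nabla\omega|}r\le C\eta^{1/4}.
\]
Thus the values of $\theta$ and $p$ on $S'$ and $S''$ agree up to $C\eta^{1/4}$.

It remains to compare the values of $\Phi$. Subtract a constant from $\psi$ so that $\psi(a,0)=0$. For $t\in[0,1]$ the equation $\psi=t\sqrt r$ defines a curve that crosses $\Omega_{a,b}$ inside the sector $|y|<x$, with $ds\le C\,dr$. These curves fill a set $T$ that meets $S_r$ in an arc of length at most $C\sqrt r$. By \eqref{id}, the variation of $\Phi$ along the curves, averaged in $t$, is at most
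\[
C\int_T\Bigl(\frac{|\omega|}r+\frac{|\nabla\omega|}{\sqrt r}\Bigr)\le C\Bigl(\int_T\omega^2+r|\nabla\omega|^2\Bigr)^{1/2}\Bigl(\int_a^\infty r^{-3/2}dr\Bigr)^{1/2}\le Ca^{-1/4}.
\]
So the values of $q$ on $S'$ and $S''$ also agree up to $C\eta^{1/4}$.
\end{proof}

Fix $m>0$, and then a small $\e>0$. Only boundedly many dyadic annuli carry Dirichlet energy greater than $\e^2$. Along a subsequence they cluster around finitely many scales
\[
1=L_0\ll L_1\ll\dots\ll L_J,\qquad L_j=L_j(k).
\]
If $R_k<\infty$, we include $L_J=R_k$ in the list. If $R_k=\infty$, we add $L_{J+1}=\infty$. For a large constant $K\ge1/\e$, the \emph{necks}
\[
\cN_j=\{KL_j\le|z|\le L_{j+1}/K\}
\]
satisfy $\|\nabla\we_k\|_{L^2(\Omega_{r/4,4r})}\le3\e$ whenever $S_r\subset\cN_j$. For $1\le j\le J$ let $\we_E^j$ be the blow-down at scale $L_j$. We also set $\we_E^0(\infty)=\ww$ and, if $R_k=\infty$, $\we_E^{J+1}(0)=\wi$.

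\begin{corollary}\label{neck}
Let $\e$ be small enough, depending on $m$. Suppose that one of the vectors $\we_E^j(\infty)$, $\we_E^{j+1}(0)$, call it $\ba$, has length at least $m$. Then the two vectors are equal, and $|\we_k-\ba|\le|\ba|/10$ in $\cN_j$ for large $k$. Every blow-down at a scale $L_j\ll r_k\ll L_{j+1}$ is identically $\ba$.
\end{corollary}

\begin{proof}
By a diagonal argument, each of the two vectors is the limit of $\bar\we_k(r_k)$ along some intermediate scale $L_j\ll r_k\ll L_{j+1}$. Take such a scale for $\ba$. In $\cN_j$ we have $|\we_k(z)-\bar\we_k(|z|)|+\delta_k(|z|)\le C\e$ by Lemma~\ref{KR}.

Consider the largest annulus in $\cN_j$ that contains $S_{r_k}$ and on which $|\we_k-\ba|\le|\ba|/10$. There Lemma~\ref{drift} improves this bound to $C_m\e^{1/4}+o(1)$. So the annulus is all of $\cN_j$.

Consequently the blow-downs at intermediate scales have no zeros. By Theorem~\ref{rigid}(a) they are constant. Hence $\delta_k\to0$ at these scales, and Lemma~\ref{drift} shows that all the constants equal $\ba$.
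\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

As before, we allow $\lambda_k\to\lambda$. Condition (i) implies (ii) by \eqref{energy}. Condition (ii) implies (iii) trivially, and it implies (iv) by \eqref{sup}.

Now assume (iii) or (iv). We claim that every blow-down with $\we_E(\infty)=\wi$ is constant. Under (iii) this follows from Lemma~\ref{blow} and Theorem~\ref{rigid}(b).

Under (iv), the extended field $\we_k$ has a continuous angle in $\{|z|>\rho\}$. Any loop in $\{\we_E\ne0\}$ can be moved slightly to a polygon that avoids the origin and on which a subsequence of the rescaled fields converges uniformly. So $\we_E$ has winding number zero on every such loop, and Theorem~\ref{rigid}(a) applies.

Take $m=\lambda$. The claim gives $\we_E^J\equiv\wi$. By Corollary~\ref{neck}, $\we_E^{J-1}(\infty)=\wi$. Repeating these two steps down to $j=0$, we obtain $\ww=\wi$.

The last assertion of the theorem follows from $D_*\le\lambda\,\FF_L\cdot\ee_1$.\hfill$\square$

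\section{The vorticity in the symmetric case}\label{S5}

From now on $\we_k$ is as in Theorem~\ref{T3}, and we assume that $\ww=U_0\ee_1\ne0$. The functions $\psi_k$ and $\omega_k$ are odd in $y$. With $F=\FF_L\cdot\ee_1$, formula \eqref{energy} reads
\begin{equation}\label{ends}
0<D_L=FU_0,\qquad\lim D_k=F\lambda .
\end{equation}
So $F>0$ and $U_0>0$. We take $m=U_0$ in Section~\ref{S3} and write $\we_E^j(\infty)=U_j\ee_1$. The neck $\cN_j$ is called \emph{regular} if $U_j\ge U_0$. In a regular neck $u_k\ge\frac9{10}U_0$.

The first lemma is a form of the Prandtl--Batchelor principle \cite{Bat}. It uses the function $\gamma=\Phi-\psi\omega$ and the level set method of Amick \cite{Amick}.

\begin{lemma}\label{PB}
The vorticity $\omega_E$ of any blow-down is constant on each component of $\{\psi_E\ne0\}$.
\end{lemma}

\begin{proof}
By \eqref{id}, $\nabla\gamma=-\psi\nabla\omega-\nabla^\perp\omega$, and so $\nabla\gamma\cdot\nabla^\perp\omega=-|\nabla\omega|^2$. Hence $\omega$ is strictly monotone along regular level curves of $\gamma$. Such a curve cannot be closed, and it cannot have both ends at infinity.

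Consider one symmetric $D$-solution, with $p$ normalized so that $\Phi\to0$ at infinity. For a.e.\ $t\ne0$ the set $\{\gamma=t,\ |z|\ge2\}$ consists of finitely many arcs starting on $S_2$. On an unbounded arc, $\omega\to0$ and $\psi\omega\to-t$. So $|z|\ge c/|\omega|$ far out, and $\int|z|\,|d\omega|=\infty$ along the arc. On the other hand,
\[
\int_\R\Bigl(\int_{\gamma=t,\,|z|>2}|z|\,|d\omega|\Bigr)dt=\int_{|z|>2}|z|\,|\nabla\omega|^2<\infty .
\]
Hence almost all level sets are bounded. Since $\gamma=\Phi$ on the axis, $\gamma\to0$ at infinity.

As there are no closed regular level curves, $\osc_{|z|\ge\rho}\gamma_k=\osc_{S_\rho}\gamma_k$. The right side tends to $\osc_{S_\rho}\gamma_L$, which is small for large $\rho$. Passing to the limit in \eqref{id} therefore gives $\nabla(\psi_E\omega_E)=\omega_E\nabla\psi_E$ away from the origin. So $\nabla\omega_E=0$ where $\psi_E\ne0$.
\end{proof}

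In a regular neck, $(x,\psi)$ are local coordinates. The \emph{box} $\cB_r(z_0)$ is the coordinate rectangle $|x-x_0|<r$, $|\psi-\psi(z_0)|<\sqrt r$.

\begin{lemma}\label{box}
Let $r\ge1$, and let $\cB_r(z_0)$ lie in a regular neck.
\begin{enumerate}
\item[\rm(a)] If $f\ge0$ is Lipschitz and $\Delta f\ge\we\cdot\nabla f$, then
\[
r^{1/2}\sup_{\cB_{r/2}}f^2+\int_{\cB_{r/2}}|\nabla f|^2\le\frac Cr\int_{\cB_r}f^2 .
\]
\item[\rm(b)] $|\omega_k(z_0)|\le C/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Moser's parabolic iteration, with $x$ as time. Let $\frac12\le\sigma<\sigma'\le1$, and let $\eta=\eta_1(x)\eta_2(\psi)$ be a cut-off between $\cB_{\sigma r}$ and $\cB_{\sigma'r}$. Since $\we\cdot\nabla\psi=0$, we have $|\nabla\eta|^2+|\we\cdot\nabla\eta|\le C(\sigma'-\sigma)^{-2}/r$.

Test with $f\eta^2\zeta$, where $\zeta=\min(1,e^{-\kappa(x-x_1)})$. The drift produces the positive term $\frac12\int u|\zeta'|\eta^2f^2$. For a small fixed $\kappa$, this term and the gradient term absorb $\int\zeta'\eta^2ff_x$. We thus bound the integral of $(\eta f)^2$ over every strip $x_1<x<x_1+1$, and also the integral of $|\nabla(\eta f)|^2$. Hence
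\[
\sup_x\int(\eta f)^2dy+\int|\nabla(\eta f)|^2\le\frac C{(\sigma'-\sigma)^2r}\int_{\cB_{\sigma'r}}f^2 .
\]
The one-dimensional inequality $\int g^6\le C(\int g^2)^2\int g_y^2$ now gives
\[
r^{-3/2}\int_{\cB_{\sigma r}}f^6\le C(\sigma'-\sigma)^{-6}\Bigl(r^{-3/2}\int_{\cB_{\sigma'r}}f^2\Bigr)^3 .
\]
Iterating over the subsolutions $f^{3^n}$ proves (a).

(b) We first show that, for all $\alpha<\beta$,
\begin{equation}\label{flux}
\int_{|z|>2,\ \alpha<\Phi_k<\beta}|\nabla\Phi_k|^2\le C(\beta-\alpha).
\end{equation}
Normalize $\Phi_k\to0$ at infinity. By splitting the interval and taking limits, we may assume that $0\notin[\alpha,\beta]$. Let $T'=\mathbf 1_{(\alpha,\beta)}$ and $T(0)=0$. Then $T(\Phi_k)$ has bounded support, and $|T|\le\beta-\alpha$. Multiply the last equation of \eqref{id} by $T(\Phi_k)$ and integrate over $|z|>2$. The term containing $\omega_k^2$ is $O(\beta-\alpha)$. So are the terms on $S_2$, since $\we_k$ has zero flux and $\nabla\Phi_k$ is bounded there. This proves \eqref{flux}.

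Let $\varrho(z)$ be the largest $t$ with $\cB_t(z)\subset\cB_r(z_0)$. Let $z_1$ maximize $\varrho|\omega|$, and put $t=\varrho(z_1)$ and $M=|\omega(z_1)|$. It suffices to show that $tM\le C$. Since $M\le C$, we may assume that $t$ is large.

On $\cB_{t/4}(z_1)$ we have $|\omega|\le4M$. So on $\cB=\cB_{t/8}(z_1)$, interior estimates give $|\nabla\omega|\le CM$, and (a) gives $\int_\cB|\nabla\omega|^2\le CM^2\sqrt t$. Hence $\int|\nabla\omega|\,ds\le CM\sqrt t$ along some streamline crossing $\cB$. Integrating \eqref{id} along this streamline and along vertical segments, we get $\osc_\cB\Phi\le CM\sqrt t$. By (a), \eqref{id} and \eqref{flux},
\[
t^{3/2}M^2\le C\int_\cB\omega^2\le C\int_\cB\bigl(|\nabla\Phi|^2+|\nabla\omega|^2\bigr)\le CM\sqrt t .\qedhere
\]
\end{proof}

Suppose that $\cN_0,\dots,\cN_j$ are regular. Lemma~\ref{box}(b) and the maximum principle in exterior regions give
\begin{equation}\label{sharp}
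|\omega_k(z)|\le C/\min(|z|,L_{j+1}),\qquad|z|\ge2 .
\end{equation}
So at scales up to $L_{j+1}$ the rescaled velocities converge locally uniformly in $\R^2\setminus\{0\}$.

We next identify the wake. Let $E(\tau,\xi)=(4\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$ for $\tau>0$, and $E=0$ for $\tau\le0$. Put $E_1=-\partial_\xi E$. Then $2\int_0^\infty\xi E_1\,d\xi=1$ for $\tau>0$.

Let $\cL=\Delta+\we\cdot\nabla$ be the adjoint of the vorticity operator. For a smooth function $\vp(z,\xi)$ and $h=\sqrt r\,\vp(z/r,\psi/\sqrt r)$, we have
\begin{equation}\label{test}
\cL h=r^{-1/2}\bigl(|\we|^2\vp_{\xi\xi}+\we\cdot\nabla_z\vp\bigr)+\omega\vp_\xi+O(1/r).
\end{equation}
The last term occurs only on the support of $\nabla_z\vp$.

\begin{lemma}\label{wake}
Let $\cN_j$ be regular, $r=r_k\to\infty$, and $L_j^3\le r\ll L_{j+1}$. In the coordinates $(\tau,\xi)=(U_jx/r,\ \psi_k/\sqrt r)$, a subsequence of $r\omega_k$ converges in $L^2_{loc}(\R^2\setminus\{0\})$ to $QE_1$, where $D_L\le Q\le F\lambda$.
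\end{lemma}

\begin{proof}
We work inside $B_{L_{j+1}/K}$. For large $k$, a compact subset of $\{(\tau,\xi)\ne0\}$ corresponds to a region deep inside $\cN_j$. There $\we_k\to U_j\ee_1$ uniformly. By Lemma~\ref{box}, the function $\Pi_k=r\omega_k$ satisfies $|\Pi_k|\le C/(|\tau|+\xi^2)$, and $\partial_\xi\Pi_k$ is bounded in $L^2_{loc}$.

The weak form of the vorticity equation gives
\[
\Bigl|\iint\Pi_k\vp_\tau\Bigr|\le C\|\vp_\xi\|_{L^2}+Cr^{-1/2}\|\vp_\tau\|_{L^2}
\]
for $\vp$ supported in such a compact set. So, up to an error that tends to zero in $L^2$, the derivative $\partial_\tau\Pi_k$ is locally bounded in $L^2_\tau H^{-1}_\xi$. By the Aubin--Lions argument, $\Pi_k\to\Pi$ in $L^2_{loc}$.

Now take a compactly supported $\vp(\tau,\xi)$ that equals $c\,\xi$ near the origin. Then $h=c\psi$ near the obstacle. On each boundary component $\psi$ is constant, $\nabla\psi=0$, and $\oint\partial_n\omega\,ds=\pm\oint dp=0$. Hence $\int_\Omega\omega\cL h=0$. Using \eqref{test} and passing to the limit, we get
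\[
\iint\Pi(\vp_\tau+\vp_{\xi\xi})=-Q\,\vp_\xi(0),\qquad Q=\lim\int_{|\tau|,|\xi|<1}\omega_k^2\,dz\in[D_L,F\lambda].
\]
By the bound on $\Pi$, the identity extends to all test functions odd in $\xi$. Since $\Pi$ is odd, $(\partial_\tau-\partial_\xi^2)\Pi=-Q\,\partial_\xi\delta_0$. So $\Pi-QE_1$ is caloric in the plane and decays at infinity. It therefore vanishes.
\end{proof}

\begin{lemma}\label{sign}
Let $\cN_0,\dots,\cN_j$ be regular. For every $N$ and all large $k$,
\[
\omega_k^-(z)\le C_N\min(|z|,L_{j+1})^{-N},\qquad y>0,\ |z|\ge2 .
\]
\end{lemma}

\begin{proof}
Fix a large $\Lambda$, and put
\[
\cR_r=\{U_j|x|<r,\ |\psi|<\Lambda\sqrt r\}\cap B_{L_{j+1}/K},\qquad\mu(r)=\sup\{\omega_k^-(z):y>0,\ z\notin\cR_r\}.
\]
For $r=r_k$ as in Lemma~\ref{wake}, the set $\cR_r$ contains the obstacle and lies in $B_{Cr}$. By the maximum principle, $\mu(r)$ is attained on $\partial\cR_r$. We claim that for large $k$
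\begin{equation}\label{contr}
\mu(4r)\le Ce^{-\Lambda/2}\mu(r),
\end{equation}
with $C$ independent of $\Lambda$.

We may assume that $\mu(r)>0$. The functions $f_k=\omega_k^-\mathbf 1_{y>0}/\mu(r)$ are subsolutions, and $0\le f_k\le1$ outside $\cR_r$. By \eqref{test}, their weak-$*$ limit $f(\tau,\xi)$ is subcaloric outside $[-1,1]\times[-\Lambda,\Lambda]$. It vanishes for $\xi<0$. It also vanishes for $\tau>0$, by Lemma~\ref{wake}, because $Q>0$.

For $\tau<-1$, compare $f$ with the heat evolution of its values at a very early time. As $f=0$ for $\xi<0$, this gives $\sup_{\tau<-1}f\le\frac12\sup_{\tau<-1}f$. So $f=0$ there as well. In $\{\tau>-1,\ \xi>\Lambda\}$, comparison now gives $f\le e^{\tau+1+\Lambda-\xi}$.

Thus $f\le Ce^{-\Lambda}$ within unit distance of the boundary of $[-4,4]\times[-2\Lambda,2\Lambda]$. Lemma~\ref{box}(a) and the inequality $f_k^2\le f_k$ yield \eqref{contr}.

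The sequence $r_k$ was arbitrary. So for each $N$ there is $K_N$ such that, for large $k$, we have $\mu(4r)\le4^{-N}\mu(r)$ whenever $K_NL_j^3\le r\le L_{j+1}/K_N$. Iterating, we get
\[
\sup_{|z|\ge t,\ y>0}\omega_k^-\le C_N(L_j^3/t)^N,\qquad2\le t\le L_{j+1}.
\]
For $j=0$ this is the assertion. For $j\ge1$ we use it when $t\ge L_j^6$. For smaller $t$ we use the assertion for $j-1$, with $6N$ in place of $N$.
\end{proof}

\begin{corollary}\label{struct}
All necks are regular, and $U_J=\lambda$. For $1\le j\le J$, one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\we_E^j$ is constant and $U_j=U_{j-1}$;
\item[\rm(b)] $\we_E^j/U_j$ is a vortex pair as in Theorem~\ref{pair}, and its eddies lie in $\{x>0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The neck $\cN_0$ is regular. Suppose that $\cN_0,\dots,\cN_{j-1}$ are, and write $\psi_E$ for the stream function of $\we_E^j$. By Lemma~\ref{sign}, $\psi_E$ is subharmonic in $\{y>0\}$. It vanishes on the axis and equals $U_jy+o(|z|)$. By the Phragm\'en--Lindel\"of principle, $\psi_E\le U_jy$. Corollary~\ref{neck} then gives $U_{j-1}=\partial_y\psi_E(0)\le U_j$. So $\cN_j$ is regular. For $j=J$, the same corollary gives $U_J=\lambda$.

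In the upper half-plane, $\{\psi_E>0\}$ contains the exterior of a disc and has no bounded components. So it is connected, and $\omega_E=0$ on it by Lemma~\ref{PB}, since $\omega_E\in L^2$. Also $\omega_E=0$ a.e.\ on $\{\psi_E=0\}$.

Let $A=\{y>0,\ \psi_E<0\}$. On each component of $A$ the vorticity is a positive constant. As $0\notin\overline A$, these constants are bounded by \eqref{sharp}. If $A$ is empty we have (a). Otherwise Theorem~\ref{pair} applies, and $\overline A$ lies on one side of the line $x=0$.

Suppose that $\overline A\subset\{x<x_1\}$, with $x_1<x_2<0$. Write $L=L_j$, and fix $t>0$. In the region $\{y>0,\ x\le x_2L\}$ put $f=((\omega_k-t/L)^+)^2$. By \eqref{sharp}, now valid up to $L_{j+1}$, $f$ is supported in $B_{CL}$. By Theorem~\ref{pair}(a), $u_k\ge c$ on the part of this support where $x\ge x_1L$.

Put $I(x)=\int f\,dy$, and integrate $\Delta f\ge\nabla\cdot(f\we)$ over the region to the left of $x$. We obtain $I'\ge\int uf\,dy\ge cI$ on $[x_1L,x_2L]$. So $I(x_1L)\le e^{-cL}$ for large $k$. Since $|\nabla\omega_k|\le C$, it follows that $\omega_k\le2t/L$ on the line $x=x_1L$. By the maximum principle, the same bound holds to the left of this line. Hence $\omega_E\le2t$ on $A$ for every $t>0$, a contradiction.
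\end{proof}

In particular, we now know that for large $k$
\begin{equation}\label{global}
|\omega_k|\le C/|z|\quad\text{and}\quad\omega_k^-\le C_N|z|^{-N}\qquad(y>0,\ |z|\ge2).
\end{equation}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S6}

\subsection{The profile of the wake}
Let $r=r_k\to\infty$ be one of the scales $L_j$ or an intermediate scale, and let $\psi_E$ be the stream function of the blow-down. Let $\Gamma$ be the positive $x$-axis if the blow-down is constant. For a vortex pair, replace the base of the upper eddy by the arc $\Gamma_0$. Parametrize $\Gamma$ by $\tau=\int|\nabla\psi_E|\,ds\in(0,\infty)$, measured from the origin.

Put $\Psi_k=\psi_k(r\,\cdot)/r$. Consider the measures
\[
r\omega_k(rz)\,|\nabla\Psi_k|\,ds\,d\xi\qquad\text{on the curves }\{\Psi_k=\xi/\sqrt r\}.
\]
By \eqref{global}, near the regular points of $\Gamma$ a subsequence converges weakly to $\Pi(\tau,\xi)\,d\tau\,d\xi$. The density $\Pi$ is bounded for $\tau\ge c>0$. It is defined and nonnegative for $\xi>0$, and along $\Gamma_0$ for all $\xi\in\R$. We call $\Pi$ the \emph{profile at scale $r$}. In the situation of Lemma~\ref{wake} it is $QE_1$.

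\begin{lemma}\label{heat}
The profile solves $\Pi_\tau=\Pi_{\xi\xi}$ in $\{\tau>0,\ \xi>0\}$. Along the open arc $\Gamma_0$ it solves this equation for all $\xi\in\R$.
\end{lemma}

\begin{proof}
Use $\int\omega\cL h=0$ and \eqref{test} with $\vp=\chi(z)g(\xi)$, where $\chi$ is compactly supported in $\{x>0\}$. The function $h$ is supported on a set of area $o(r^2)$. So the last two terms of \eqref{test} contribute $o(1)$. If $\chi$ is supported near a regular arc, the coarea formula gives
\begin{equation}\label{weak}
\iint\Pi\,(\chi g''+\chi_\tau g)\,d\tau\,d\xi=0 .
\end{equation}

It remains to pass the two ends of $\Gamma_0$. Take $g\in C_c^\infty(0,\infty)$, and $\chi$ constant near each end. The level curves with $\xi>0$ do not approach the open base of the eddy, because $\partial_y\Psi_k<0$ there. For a disc $B$ of radius $\delta$ around an end and a.e.\ $c$, the divergence theorem gives
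\[
\int_{B\cap\{\Psi_k=c\}}|\nabla\Psi_k|\,ds\le\int_B|\Delta\Psi_k|+\int_{\partial B}|\nabla\Psi_k|\,ds\le C\delta .
\]
So the ends contribute nothing, and \eqref{weak} holds for these test functions. As $\Pi$ is bounded, the restriction on $\chi$ can be removed by approximation.
\end{proof}

A nonnegative caloric function dominates the heat evolution of its earlier values. The Dirichlet heat kernel of the half-line satisfies
\[
E(\tau,\xi-\eta)-E(\tau,\xi+\eta)=2E(\tau,\xi)e^{-\eta^2/4\tau}\sinh\frac{\xi\eta}{2\tau}\ge2E_1(\tau,\xi)\,\eta\,e^{-\eta^2/4\tau}.
\]
Hence, for $0<\sigma<\tau$ and $\xi>0$,
\begin{equation}\label{lower}
\Pi(\tau,\xi)\ge2E_1(\tau-\sigma,\xi)\int_0^\infty\eta\,e^{-\eta^2/4(\tau-\sigma)}\Pi(\sigma,\eta)\,d\eta .
\end{equation}
The Dirichlet evolution preserves the first moment. So the \emph{strength}
\[
\mathcal S(\tau)=2\int_0^\infty\xi\,\Pi(\tau,\xi)\,d\xi
\]
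is nondecreasing. We now show that no strength is lost in a neck.

\begin{lemma}\label{transp}
Let $\ell=\ell_k\to\infty$ and $r=r_k$ be two such scales, with $L_j\le\ell\ll r\le L_{j+1}$. Suppose that the profile at scale $\ell$ has $\mathcal S(\tau)\ge Q$ for large $\tau$. Then the profile at scale $r$ satisfies $\Pi\ge QE_1$ for $\tau,\xi>0$.
\end{lemma}

\begin{proof}
Fix $\Lambda>0$, a large $K'\ge K$ and a small $\delta$. We work in the subset
\[
\cD=\{x>K'\ell,\ y>0,\ |z|<2\delta r\}
\]
of $\cN_j$. There $cy\le\psi\le Cy$. By \eqref{global} and interior estimates, $\sup_\cD|\nabla\we_k|\to0$. Since $v=0$ on the axis, $|v|/\psi\to0$ uniformly in $\cD$.

With $\kappa=\Lambda/\sqrt r$ and a large constant $C_1$, put
\[
g=\psi e^{-\kappa^2\psi^2},\qquad\chi=1-e^{K'-x/\ell},\qquad X=e^{C_1\kappa^2x}\chi,\qquad h=gX .
\]
Here $g$ is a function of $\psi$ with $g'=(\psi^{-1}-2\kappa^2\psi)g$ and $g''\ge-6\kappa^2g$. Also $X''\ge-X'/\ell$, $|\omega\psi|\le C$, and $\kappa^2\psi\le C\Lambda^2\delta$. Therefore $\cL h=\omega h/\psi+Z$, where $|Z|\le C|z|$ and
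\[
Z\ge gX'\Bigl(u-\frac1\ell-\frac{2|v|}\psi-4\kappa^2\psi|v|\Bigr)-C\kappa^2gX\ge\bigl(1-C\Lambda^2\delta-o(1)\bigr)\,u\,g\,\chi' .
\]
In the last step we used $X'\ge C_1\kappa^2X+\chi'$ and took $C_1$ large.

Let $\zeta$ be a radially nonincreasing cut-off, equal to $1$ in $B_{\delta r}$ and to $0$ outside $B_{2\delta r}$. By \eqref{global}, all terms containing $\omega^-$ tend to zero. Note that $u\,dy=d\psi$ on vertical lines, and $\int\chi'\,dx=1$. So Fatou's lemma at scale $\ell$ gives
\[
\liminf_{k\to\infty}\int_\cD\zeta\,\omega\,\cL h\ge(1-C\Lambda^2\delta)\,Q/2 .
\]

The function $\zeta h\ge0$ vanishes on $\partial\cD$, and $\omega=0$ on the axis. By Green's formula,
\[
\int_\cD\omega\,\cL(\zeta h)=\int_{\partial\cD}\omega\,\partial_n(\zeta h)\,ds\le o(1).
\]
The terms $\omega\nabla h\cdot\nabla\zeta$ and $\omega h\Delta\zeta$ have integrals $O(r^{-1/2})$. So the lower bound above also holds for $-\int\omega h\,\we\cdot\nabla\zeta$.

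Pass to the limit in this integral at scale $r$, using the Gaussian factor for domination. We find $\sigma\le C\delta$ such that
\[
2\int_0^\infty\xi e^{-\Lambda^2\xi^2}\Pi(\sigma,\xi)\,d\xi\ge(1-C\Lambda^2\delta)\,Q .
\]
Given $\tau>0$, take $\Lambda^2=1/(2\tau)$, apply \eqref{lower}, and let $\delta\to0$.
\end{proof}

At a vortex pair the strength increases faster than the speed of the stream.

\begin{lemma}\label{gain}
Let $\we_E^j$ be nonconstant, and let the profile at scale $L_j$ satisfy $\Pi\ge QE_1$ with $Q>0$. Then, for large $\tau$,
\[
\mathcal S(\tau)\ge Q\Bigl(1+\frac{2\sqrt3}\pi\Bigl(\frac{U_j}{U_{j-1}}-1\Bigr)\Bigr)>Q\,\frac{U_j}{U_{j-1}} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_0$ correspond to $\tau_0<\tau<\tau_0+\tau_1$, and put $f=QE_1(\tau_0,\cdot)\mathbf 1_{\xi>0}$. By Lemma~\ref{heat}, for $0<t\le\tau_1$ and $\xi>0$ we have $\Pi(\tau_0+t,\cdot)\ge f_t:=E(t,\cdot)*f$. A Gaussian integration gives
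\[
\frac d{dt}\int_0^\infty\xi f_t\,d\xi=f_t(0)=\frac Q{4\pi}\,\frac{\sqrt{t/\tau_0}}{t+\tau_0}.
\]
With $s=\sqrt{\tau_1/\tau_0}$, it follows that
\[
\mathcal S(\tau_0+\tau_1)\ge Q\Bigl(1+\frac{s-\arctan s}\pi\Bigr).
\]
The ratio $s$ does not change when the velocity is divided by $U_j$. So, by the evenness in $x$, we may apply \eqref{key} at the origin, where $U=U_{j-1}/U_j<1$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that $\ww\ne0$ and $U_0\ne\lambda$. By Corollary~\ref{struct}, at least one $\we_E^j$ is nonconstant.

By Lemma~\ref{wake} and \eqref{ends}, the profile at a scale $1\ll\ell_k\ll L_1$ has strength at least $D_L=FU_0$. Apply Lemma~\ref{transp} to each neck in turn, and Lemma~\ref{gain} to each nonconstant blow-down. We find that the profile at scale $L_J$ has $\mathcal S(\tau)\ge Q'$ for large $\tau$, where
\[
Q'>FU_0\prod_{j=1}^J\frac{U_j}{U_{j-1}}=F\lambda .
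\]
By Lemma~\ref{transp} once more, the profile at scale $L_J^3$ is at least $Q'E_1$. By Lemma~\ref{wake}, it is at most $F\lambda E_1$. This contradiction proves the theorem.\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
Assume that (b) fails, and fix $\lambda_2>0$. For a solution of \eqref{NSE} or \eqref{NSEk} with Reynolds number $\lambda$, put
\[
T_\rho=\lambda^{-2}\int_{|z|>\rho}|\nabla\we|^2 .
\]
By Lemma~\ref{known}, there is $\lambda_1\in(0,\lambda_2)$ such that $T_\rho<1$ for all $\rho$ whenever $\lambda=\lambda_1$ and $R_k$ is large.

{\sl We claim that, for some $\rho$ and all large $R_k$, no symmetric solution of \eqref{NSEk} with $\lambda\in[\lambda_1,\lambda_2]$ has $T_\rho=1$.}

Otherwise, for every integer $n\ge2$ there is a sequence of such solutions with $R_k\to\infty$, $\lambda_k\to\lambda^{(n)}$ and $T_n=1$. This sequence has $D_*\le(\lambda^{(n)})^2$. By Theorem~\ref{T1}, in the form proved in Section~\ref{S4}, it has $D_*=0$. Its limit $\we^{(n)}$ is therefore a symmetric solution of \eqref{NSE} with Reynolds number $\lambda^{(n)}$ and $T_n=1$.

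The Dirichlet integrals of the $\we^{(n)}$ are bounded. Along a subsequence, $\lambda^{(n)}\to\lambda>0$ and $\we^{(n)}\to\wl$ locally. For this sequence $D_*\ge\lambda^2$. By \eqref{energy}, $\ww\ne\lambda\ee_1$ and $\FF_L\cdot\ee_1>0$. Theorem~\ref{T3} then gives $\ww=0$. So (b) holds, contrary to our assumption. This proves the claim.

For each $R_k$, the Leray--Schauder continuation theorem in the symmetric class gives a connected set of pairs $(\lambda,\we)$ solving \eqref{NSEk} that joins $\lambda=\lambda_1$ to $\lambda=\lambda_2$. On this set $T_\rho$ is continuous. For large $R_k$ it never equals $1$, and it is less than $1$ where $\lambda=\lambda_1$. So we obtain symmetric solutions $\we_k$ with $\lambda=\lambda_2$ and $T_\rho<1$.

Every locally convergent subsequence of these solutions has $D_*\le\lambda_2^2<\pi\lambda_2^2$. By Theorem~\ref{T1}, its limit satisfies $\ww=\lambda_2\ee_1$. Since $\lambda_2$ was arbitrary, (a) holds.\hfill$\square$

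\end{document}
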